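\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\hW}{\widehat{\mathcal{W}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\DFr}{\operatorname{DF}_{\mathrm{res}}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\wt}{\operatorname{wt}}

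\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Exact mirror formulae for test configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the Donaldson-Futaki invariant of any regular toric test configuration as the twisted Donaldson-Futaki invariant of a single K\"ahler test configuration for a compactification of the mirror Landau-Ginzburg model. The identity is exact and unconditional, and it matches a localisation formula with a residue formula point by point. This sharpens an expansion of Stoppa, which assumes a stationary phase formula and involves several test configurations with complex classes, a base locus term and an error term.

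As an application we define a stability condition for compactified Landau-Ginzburg models. On the mirror of a polarised toric manifold it is equivalent to $K$-semistability of the manifold, and its uniform version characterises the existence of constant scalar curvature K\"ahler metrics. The identity of invariants extends to the non-toric mirrors of Keel and Yu.
\end{abstract}

\section{Introduction and main results}
\subsection{Motivation from $K$-stability and Landau-Ginzburg mirrors}
The mirror of a polarised toric manifold $(X,L)$ of dimension $n$ is a Landau-Ginzburg (LG) potential on the dual torus $\mathrm{T}\cong(\C^*)^n$. A regular toric test configuration $(\cX,\cL)\to\PP^1$, meaning that $\cX$ is smooth and toric and $\cL$ is ample, likewise has a potential $\cW_{\cX}(\cL)$ on $\T\cong(\C^*)^{n+1}$. Using the mirror theorem of Coates, Corti, Iritani and Tseng \cite{CCIT}, Stoppa \cite{St1,St} wrote the Donaldson-Futaki invariant
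\begin{equation}\label{DFdef}
\DF(\cX,\cL)=\cL^n\cdot\Big(\frac{nc}{n+1}\cL+K_{\cX/\PP^1}\Big),\qquad c=\frac{-K_X\cdot L^{n-1}}{L^n},
\end{equation}
as a Grothendieck residue of this potential. He asked whether the nonnegativity of these residues is an algebro-geometric stability condition for a compactification of the LG model.

The main result of \cite{St}, Theorem 1.6, is an expansion at large volume,
\begin{equation}\label{StoppaExp}
\DF(\cX,\cL)=\sum_{i=1}^m\DF(\cX^{\vee,i},[\eta^i_k],[\xi^i_k])+\cB(\cW_{\cX}(k\cL))+O(k^{-1}).
\end{equation}
Here the $\cX^{\vee,i}$ are test configurations for a toric compactification $X^\vee$ of $\mathrm{T}$, the polarisations $[\eta^i_k]$ and twists $[\xi^i_k]$ are complex classes with no positivity, and $\cB$ is a contribution from base loci. The expansion is conditional on a stationary phase formula for the connection $d+d\log\cW_{\cX}(k\cL)$, which is verified in \cite{St} for two examples with $n=1$. The term $\cB$ is shown to be $O(k^{-1})$ under a condition satisfied by multiples of $-K_{\cX}$ (\cite{St}, Theorem 1.8). One can take $m=2$ if classes of all degrees are allowed (\cite{St}, Theorem 1.16). We are not aware of any later strengthening.

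In this paper we remove the hypothesis, the base locus term and the error term, and we obtain $m=1$ with a K\"ahler polarisation. We then use the resulting formula to answer Stoppa's question.

\subsection{Main results}\label{MainSubSec}
Let $M$ be the character lattice of $X$, which is the cocharacter lattice of $\mathrm{T}$. Fix a rational interior point of the momentum polytope $P\subset M_\R$ of $L$ as the origin. Call a function $g\colon P\to\R$ \emph{admissible} if it is concave, rational piecewise affine, nonnegative and not identically zero. After a vertical translation, the polytope of $(\cX,\cL)$ is
\begin{equation}\label{Qdef}
\begin{aligned}
Q&=\{(u,t): u\in P,\ -\lambda_\infty\le t\le g(u)\}\\
&=\{v:\langle b_i,v\rangle+\lambda_i\ge0\text{ for all }i\},
\end{aligned}
\end{equation}
with $g$ admissible and all $\lambda_i\in\Q_{>0}$. The $b_i$ are the primitive ray generators of the toric divisors $D_i$, and $D_\infty=\cX_\infty$. Let $\mu_i$ be the multiplicity of $D_i$ in $\cX_0+\cX_\infty$. Then $\cL\equiv\sum\lambda_iD_i$, and the bracket in \eqref{DFdef} is the class of $\sum\beta_iD_i$, where
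\[
\beta_i=\frac{nc}{n+1}\lambda_i+\mu_i-1 .
\]

The Hori-Vafa potential of $(\cX,k\cL)$ is $\cW_k=\sum_iw_i$, with $w_i=e^{-2\pi k\lambda_i}x^{b_i}$. Let $\ell$ be the least positive rational number such that all $d_i=\ell/\lambda_i$ are integers. We use the \emph{root potential} and its connection,
\[
\hW_k=\sum_i\frac{w_i^{d_i}}{d_i},\qquad \nabla=d+\ell^{-1}d\log\hW_k,
\]
together with the functions $\theta=\sum\lambda_iw_i^{d_i}$ and $\beta=\sum\beta_iw_i^{d_i}$. The purpose of the exponents is that $\theta=\ell\,\hW_k$ for every polarisation. Neither $\nabla$ nor $\beta/\theta$ depends on $k$. If $\cL$ is a multiple of $-K_{\cX}$, we may take all $\lambda_i$ equal, and then $\hW_k=\cW_k$.

Fix any smooth projective toric compactification $X^\vee$ of $\mathrm{T}$ whose fan refines the fan over the faces of $P$. For an anticanonically polarised Fano with its usual origin, this is a resolution of the polar dual, as in \cite{St}. Twisted invariants are recalled in Section \ref{TwistedSec}.

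\begin{thm}\label{MainThm}
Let $(\cX,\cL)$ be any regular toric test configuration for $(X,L)$. There is a smooth projective toric test configuration $\cY$ for $X^\vee$, compactifying $\T$ and independent of $k$, with the following properties. Let $Z$ be the set of torus fixed points in $\cY_0$. Near each $p\in Z$ the function $\beta/\theta$ is regular, and $\nabla$ is logarithmic with negative residues along the $n+1$ toric divisors through $p$. Write $a(p)$ for the absolute value of the product of these residues.
\begin{itemize}
\item[$(i)$] For every $k>0$,
\begin{equation}\label{MainResidue}
\DF(\cX,\cL)=\res_{\hW_k}(\theta^n\beta)=\sum_{p\in Z}\frac{(\beta/\theta)(p)}{a(p)}.
\end{equation}
\item[$(ii)$] Let $\pi\colon\cX^\vee\to\cY$ be the blowup of $Z$, with exceptional divisors $E_p$. Let $\omega$ be any K\"ahler class on $X^\vee$ and $A$ any K\"ahler extension of it to $\cY$. Set
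\[
\eta_k=k\pi^*A-\sum_{p\in Z}a(p)^{-1/n}E_p,\qquad
\xi=-K_{\cX^\vee/\PP^1}+\sum_{p\in Z}(\beta/\theta)(p)E_p.
\]
These real classes restrict to $k\omega$ and $c_1(X^\vee)$ on $X^\vee$. For $k\gg1$ the class $\eta_k$ is K\"ahler, and
\begin{equation}\label{MainIdentity}
\DF(\cX,\cL)=\DF(\cX^\vee,\eta_k,\xi).
\end{equation}
In the localisation formula for the right hand side, with any generic toric vector field, the fixed points over $p$ contribute exactly the term of $p$ in \eqref{MainResidue}.
\item[$(iii)$] Suppose that $X^\vee$ has a nef and big class which is not K\"ahler; for $n\ge2$ this can always be arranged by one blowup. Then there is a class $\omega$, depending only on $X^\vee$, such that for suitable $\cY$ and $A$ and all $k\gg1$, the twist in \eqref{MainIdentity} can be replaced by a K\"ahler class on $\cX^\vee$. It can also be replaced by the pullback of a K\"ahler class on $X^\vee$.
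\end{itemize}
\end{thm}

Part $(i)$ is proved in Section \ref{ResidueSec}, and the proof is completed in Section \ref{MainProofSec}.

\begin{rmk}\label{MainRmk}
We comment on the statement and on the ideas behind it.
\begin{itemize}
\item[$(i)$] By \cite{St}, Lemma 2.5, the number \eqref{MainResidue} is also the residue pairing of the full potential $\cW_{\cX}(\cL)$. Thus \eqref{StoppaExp} holds with $m=1$ and without its last two terms.
\item[$(ii)$] A numerical identity with an unconstrained twist says little, since adding fibres to the twist changes the invariant by any constant. This is why part $(ii)$ prescribes the classes and matches the individual terms. Part $(iii)$ is softer. It gives the kind of positivity assumed in \cite{St}, Corollary 1.11, but the pointwise matching is lost and the twist on $X^\vee$ depends on $(\cX,\cL)$. We do not claim that ordinary twisted $K$-stability of $X^\vee$ detects that of $X$. The equivalence we prove is Theorem \ref{StabThm}.
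\item[$(iii)$] The root potential is the Hori-Vafa potential of a root stack over $\cX$ on which $\cL$ becomes a multiple of the anticanonical class. Such monotone labellings of polytopes are familiar in toric K\"ahler geometry \cite{Le}. The computation of toric intersection numbers by residues goes back to Batyrev \cite{Ba} and Givental \cite{Gi}; see also \cite{SV}. The link between sums like $\sum1/a(p)$, cohomology intersection numbers and volumes of dual polytopes appears in \cite{AHL,MH}.
\end{itemize}
\end{rmk}

The next result explains why we change the connection. Suppose that $\cX$ is Fano, so that $\cW_k$ is the whole mirror potential. Set $\theta_1=\sum\lambda_iw_i$ and $\beta_{(1)}=\sum\beta_iw_i$. Choose a smooth toric compactification of $\T$ whose fan refines the face fan of the polytope of $-K_{\cX}$. At a torus fixed point $p$, let $a_1(p)$ be the product of the pole orders of $\cW_k$. The part of the residue not accounted for by the fixed points is
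\[
\cB=\res_{\cW_k}(\theta_1^n\beta_{(1)})-\sum_p\frac{1}{a_1(p)}\,\frac{\theta_1^n\beta_{(1)}}{\cW_k^{n+1}}(p).
\]
This is the role of the base locus term in \cite{St}, Lemma 4.20.

\begin{thm}\label{BaseThm}
If $\cX$ is Fano, then $\res_{\cW_k}(\theta_1^n\beta_{(1)})=\DF(\cX,\cL)$ for every $k$, and
\[
\cB=\sum_i\beta_i\,\delta_i,\qquad \delta_i=\big(\cL^n-\lambda_i^n(-K_{\cX})^n\big)\cdot D_i .
\]
In particular $\cB$ is independent of $k$. All the $\delta_i$ vanish if and only if all the $\lambda_i$ are equal.
\end{thm}

For instance, take the trivial test configuration $\PP^1\times\PP^1$ with $Q=[-a,a]\times[-b,b]$. Then $\cB=2(a^2-b^2)/a$, which is not subleading unless $a=b$.

\begin{exm}
Let $\cX=\Bl_{q\times\{0\}}(\PP^1\times\PP^1)$ and $\cL=-\frac12K_{\cX}$. The fan of $\cY$ has rays $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$, $(0,-1)$. The three points of $Z$ have $a(p)=4$, and $\beta/\theta$ takes the values $-1,1,1$ there. So \eqref{MainResidue} gives $1/4$. The surface $\cY$ is the one of the two test configurations in \cite{St}, Example 1.9, that contributes to leading order.
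\end{exm}

\begin{exm}
Let $(X,L)=(\Bl_q\PP^2,-K_X)$, so $P=\{u_1,u_2\ge-1,\ |u_1+u_2|\le1\}$. Degeneration to the normal cone of the exceptional curve, with parameter $0<r<2$, has $g=\min(r,1+u_1+u_2)$. By Lemma \ref{FixedLem}, $\beta/\theta$ takes the values $-1/3$ and $2/3$ on $Z$, with total weights $\sum 1/a(p)$ equal to $14r-2r^2$ and $10r-r^2-r^3$ respectively. Hence
\[
\DF(\cX^\vee,\eta_k,\xi)=2r-\tfrac23r^3 .
\]
This is negative exactly when $r>\sqrt3$. The anticanonical polarisation of $\cX$ has $r=1$ and gives $4/3$, although it is described as destabilising in \cite{St}, Example 1.2. So even this basic example requires general polarisations.
\end{exm}

\subsection{Stability on the mirror, and non-toric analogues}
The sum in \eqref{MainResidue} can be recovered from the polar divisor of the root potential. This leads to the following definitions.

\begin{definition}\label{LGDef}
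An \emph{LG pair} $(Y,F)$ is a smooth projective $n$-fold with an effective semiample $\Q$-divisor with simple normal crossing (snc) support. We require that $U=Y\setminus F$ is affine and contains an open torus whose invariant volume form extends to a nowhere vanishing form $\Omega$ on $U$.

A \emph{test configuration} $(\cY,\cF)$ for $(Y,F)$ consists of a smooth projective compactified test configuration $z\colon\cY\to\PP^1$ for $Y$ and an effective semiample $\Q$-divisor $\cF$. We require that $\cF$ extends $F\times(\PP^1\setminus\{0\})$, and that its support is snc and contains $\cY_0$. Neither $Y$ nor $\cY$ has to be toric.
\end{definition}

Call $p\in Y$ \emph{essential} if $n$ components of $F$ meet at $p$ and $\Omega$ has a pole along each of them. Let $a(p)$ be the product of their coefficients in $F$. Let $\iota(p)$ be the positive generator of the subgroup of $\Q$ generated by these coefficients. Summing over essential points, put
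\[
e_0(F)=\sum_p\frac1{a(p)},\qquad e_1(F)=\sum_p\frac{\iota(p)}{a(p)}.
\]
Define $e_0(\cF)$ and $e_1(\cF)$ in the same way, using $n+1$ components and the form $\Omega\wedge dz/z$.

\begin{definition}
The \emph{residue invariant} of $(\cY,\cF)$ is
\[
\DFr(\cY,\cF)=\frac n{n+1}\,\frac{e_1(F)}{e_0(F)}\,e_0(\cF)-e_1(\cF)+e_0(F).
\]
We call $(Y,F)$ \emph{semistable} if this is nonnegative for all its test configurations.
\end{definition}

Let $\phi_P$ be the gauge function of $P$. The mirror pair of $(X,L)$ is $(X^\vee,F)$, where $F=\sum_\rho\phi_P(\rho)D_\rho$ and $\rho$ runs over the primitive ray generators of $X^\vee$. Thus $F$ is the normalised polar divisor of the root potential of $(X,L)$. Every admissible $g$ defines a normal toric test configuration $(\cX_g,\cL_g)$ for $(X,L)$, and up to adding fibres to the polarisation all relatively ample normal toric test configurations arise in this way.

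\begin{thm}\label{StabThm}
Every test configuration $(\cY,\cF)$ for $(X^\vee,F)$ determines an admissible function $g$, and
\[
\DF(\cX_g,\cL_g)=\DFr(\cY,\cF).
\]
On toric $(\cY,\cF)$, taken up to pullback, this is a bijection onto the admissible functions. Moreover, $(X,L)$ is $K$-semistable if and only if $(X^\vee,F)$ is semistable, where non-toric test configurations are allowed on both sides.
\end{thm}

On momentum polytopes the bijection is the polarity of concave functions of \cite{AKM}. It acts on test configurations as polar duality acts on toric Fano varieties.

\begin{cor}\label{cscKCor}
Take the barycentre of $P$ as the origin. Let $\nu(\cF)$ be the value on $\cF$ of the divisorial valuation given by $X^\vee\times\{0\}\subset X^\vee\times\PP^1$. Then $c_1(L)$ contains a constant scalar curvature K\"ahler (cscK) metric if and only if there is $\delta>0$ such that
\[
\DFr(\cY,\cF)\ge\delta\Big(\frac1{\nu(\cF)}-\frac{e_0(\cF)}{(n+1)e_0(F)}\Big)
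\]
for all test configurations for $(X^\vee,F)$.
\end{cor}

The residue invariant is mirror to the Donaldson-Futaki invariant beyond the toric case as well. For any LG pair, Keel and Yu \cite{KY} construct a mirror algebra $A_U$ with a basis of theta functions $\vartheta_u$ indexed by certain valuations $u$. As in \cite{GHKK,KY}, the divisor $F$ compactifies its spectrum to a polarised scheme
\[
(X_F,L_F)=\Big(\operatorname{Proj}\bigoplus_{m\ge0}R_m,\ \olo(1)\Big),\qquad R_m=\operatorname{span}\{\vartheta_u:u(F)\le m\}.
\]

\begin{thm}\label{NonToricThm}
Let $(Y,F)$ be any LG pair. Every test configuration $(\cY,\cF)$ for it determines a relatively ample test configuration $(\cX_{\cF},\cL_{\cF})$ for $(X_F,L_F)$, with
\[
\DF(\cX_{\cF},\cL_{\cF})=\DFr(\cY,\cF).
\]
This number is also the twisted invariant of the blowup of $\cY$ at its essential points, for an explicit K\"ahler class and real twist. In particular, if $(X_F,L_F)$ is $K$-semistable, then $(Y,F)$ is semistable.
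\end{thm}

We do not prove a converse in this generality. Theorems \ref{StabThm} and \ref{NonToricThm} are proved in Section \ref{StabProofSec}.

\begin{exm}
Let $Y$ be the quintic del Pezzo surface and $F$ an anticanonical pentagon of lines. The mirror is again the anticanonically polarised quintic del Pezzo surface (see \cite{GHK,KY}). For $\cY=Y\times\PP^1$ and $\cF=F\times\PP^1+\cY_0$, all four numbers $e_j$ equal $5$, so $\DFr=10/3$. The mirror test configuration is the degeneration to the cone over the pentagon.
\end{exm}

\section{Some background}
\subsection{Toric test configurations and the DF invariant}\label{ToricSec}
Relatively ample test configurations of a polarised scheme correspond to finitely generated multiplicative $\Z$-filtrations of its section ring (\cite{BHJ}, Section 2). For sufficiently divisible $m$, write the dimension and the total weight in degree $m$ as
\[
h(m)=h_0m^n+h_1m^{n-1}+\cdots,\qquad \wt(m)=q_0m^{n+1}+q_1m^n+\cdots.
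\]
We use the normalisation
\begin{equation}\label{DFweights}
\DF=2\,n!\,\Big(\frac{h_1}{h_0}q_0-q_1\Big),
\end{equation}
which agrees with \eqref{DFdef} for normal total spaces (\cite{BHJ}, Section 3).

The test configuration $(\cX_g,\cL_g)$ of Donaldson \cite{Do} has momentum polytope
\[
Q_g=\{(u,t):u\in P,\ 0\le t\le g(u)\}.
\]
Here $h(m)$ counts the lattice points of $mP$, and $\wt(m)$ counts those of $mQ_g$ with $t\ge1$. Let $d\sigma$ be the lattice measure on facets and set
\[
\mathsf D(g)=nc\int_Pg\,du-\int_{\partial P}g\,d\sigma .
\]
Then $\DF(\cX_g,\cL_g)\ge n!\,\mathsf D(g)$, with equality when the slopes of $g$ are integral. The latter holds for a positive multiple of any $g$.

By the work of Chen and Cheng, Hisamoto and Li \cite{CC,Hi,Li}, $c_1(L)$ contains a cscK metric if and only if there is $\delta>0$ such that
\begin{equation}\label{Uniform}
\mathsf D(g)\ge\delta\inf_{l\text{ linear}}\Big(\max_P(g+l)-\frac1{\vol P}\int_P(g+l)\,du\Big)
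\end{equation}
for all admissible $g$.

\subsection{Twisted invariants}\label{TwistedSec}
Let $\cY\to\PP^1$ be a smooth compactified test configuration with fibre $Y$. For $(1,1)$-classes $\eta,\gamma$ with $\eta^n\cdot Y\ne0$, put
\[
J(\eta,\gamma)=\eta^n\cdot\gamma-\frac n{n+1}\,\frac{\eta^{n-1}\cdot\gamma\cdot Y}{\eta^n\cdot Y}\,\eta^{n+1}.
\]
This is linear in $\gamma$ and homogeneous of degree $n$ in $\eta$. It does not change when a multiple of the fibre is added to $\eta$. The twisted Donaldson-Futaki invariant is
\begin{equation}\label{TwistedDF}
\DF(\cY,\eta,\xi)=J(\eta,K_{\cY/\PP^1}+\xi).
\end{equation}
When $\xi$ is pulled back from $Y$, this is Dervan's invariant \cite{De}. In general, its Atiyah-Bott localisation is the formal invariant of \cite{St}, Section 2.4.

\subsection{Skeleta and theta functions}\label{SkeletonSec}
Let $U$ and $\Omega$ be as in Definition \ref{LGDef}, and let $M$ be the cocharacter lattice of the open torus. Each $u\in M_\R$ defines a valuation, by $u(\sum c_bx^b)=\min_{c_b\ne0}\langle b,u\rangle$. These valuations form the \emph{essential skeleton} of $U$, the locus where $\Omega$ has log discrepancy zero.

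We use the following standard description (see \cite{KY}, Section 2). On any snc compactification of $U$, the skeleton consists of the valuations that are monomial in the polar components of $\Omega$. This identifies $M_\R$ homeomorphically with the cone complex of the polar divisor. It identifies $M$ with the integral points of the complex, since both are the $\Z$-valued valuations in the skeleton. Hence the maximal cones are orthants $\R^n_{\ge0}$ indexed by the essential points, and every cone of codimension one lies in exactly two of them. If $f\neq 0$ is regular on $U$, then on each cone $u(f)$ is a minimum of finitely many integral linear functions of $u$.

The next result is needed only for Theorem \ref{NonToricThm}.

\begin{thm}[Keel and Yu \cite{KY}]\label{KYThm}
There is a commutative $\C$-algebra $A_U$, depending only on $U$, with basis $\{\vartheta_u\}_{u\in M}$ and $\vartheta_0=1$, which has the following properties.
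\begin{itemize}
\item[$(a)$] If $\vartheta_u$ occurs in $\vartheta_{u_1}\cdots\vartheta_{u_s}$, then $u(f)\ge\sum_ju_j(f)$ for every nonzero $f\in\olo(U)$.
\item[$(b)$] There are an snc compactification $Y'$ of $U$ and an ample effective divisor $H$ supported on its boundary with the following property. If $u_1,\dots,u_s$ lie in one cone of the complex of $Y'$, with sum $u$ in that cone, then $\vartheta_{u_1}\cdots\vartheta_{u_s}-\vartheta_u$ is a combination of $\vartheta_{u'}$ with $u'(H)<u(H)$.
\end{itemize}
\end{thm}

Here $A_U$ is the mirror algebra of \cite{KY} with all curve class monomials set to $1$. Property $(a)$ is their convexity theorem for structure constants, applied to $-\operatorname{div}f$. For $(b)$, the same theorem gives $\sum u_j(H)-u'(H)=H\cdot\gamma$ for a term of effective curve class $\gamma$, and the terms with $\gamma=0$ are those of the Stanley-Reisner ring of the complex.

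\section{Residue formulae}\label{ResidueSec}
\subsection{Residues at the critical points}
For a Laurent polynomial $W$ on $\T$ with finitely many critical points, set $\Phi_j=x_j\partial_{x_j}W$ and $\Omega_0=\bigwedge_j dx_j/x_j$. We write $\res_W(f)$ for the sum of the Grothendieck residues of $f\Omega_0/(\Phi_1\cdots\Phi_{n+1})$ over \emph{all} critical points. The proof below follows Givental's idea of comparing critical points with torus fixed points \cite{Gi}.

\begin{prop}\label{ResProp}
Let $d_i$ be positive integers such that $\sum d_i^{-1}D_i$ is ample on $\cX$. Let $y_i=c_ix^{d_ib_i}$, with arbitrary $c_i\in\C^*$, and $W=\sum d_i^{-1}y_i$. Then $W$ has finitely many critical points, and for every homogeneous polynomial $G$ of degree $n+1$,
\[
\res_W\big(G(y)\big)=\int_{\cX}G(D).
\]
\end{prop}

\begin{proof}
We have $\Phi=\sum y_ib_i\colon\T\to\C^{n+1}$. The polytope $Q'=\{v:\langle d_ib_i,v\rangle\ge-1\text{ for all }i\}$ has the fan of $\cX$ as its normal fan. We write $i\in\sigma$ if $b_i$ is a ray of the cone $\sigma$.

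We first show that $\Phi$ is proper. Take a sequence of points $x$ leaving every compact set, and write $-\log|x|=Rv$ with $v\in\partial Q'$ and $R\to\infty$. Then $|y_i|=|c_i|e^{-R\langle d_ib_i,v\rangle}$, so $\|y\|$ is comparable to $e^R$. Along a subsequence $v$ converges. The normals of the facets through its limit lie in one maximal cone $\sigma$. Since $\{b_i\}_{i\in\sigma}$ is a basis, along this subsequence
\begin{equation}\label{Dominant}
y_j=o(\|y\|)\ \text{ for }j\notin\sigma,\qquad |\Phi|\asymp\|y\|\to\infty .
\end{equation}
So $\Phi$ is proper, and hence finite.

The trace of the regular form $G(y)\Omega_0$ under $\Phi$ is therefore $S(\zeta)\,d\zeta_1\wedge\dots\wedge d\zeta_{n+1}$ for a polynomial $S$. At a regular value $\zeta$,
\[
S(\zeta)=\sum_{\Phi(x)=\zeta}\frac{G(y)}{\det\big(\sum_id_iy_i\,b_i\otimes b_i\big)}.
\]
By continuity of residues (\cite{GH}, Chapter 5), $S(0)=\res_W(G(y))$.

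Fix a generic $\zeta$. For each maximal cone $\sigma$ write $\zeta=\sum_{i\in\sigma}\zeta_i^\sigma b_i$, where all the coefficients are nonzero, and put $\zeta^\sigma_j=0$ for $j\notin\sigma$. Consider the solutions of $\Phi=s\zeta$ as $s\to+\infty$. By \eqref{Dominant}, for large $s$ every solution has $y/s$ close to one of the distinct vectors $\zeta^\sigma$.

We count the solutions attached to $\sigma$. The map $x\mapsto(y_i/s)_{i\in\sigma}$ is a covering of $(\C^*)^{n+1}$ of degree $\prod_{i\in\sigma}d_i$. On each sheet over a small polydisc centred at $(\zeta_i^\sigma)_{i\in\sigma}$ we have $-\log|x|=(\log s)v_\sigma+O(1)$, where $v_\sigma$ is the vertex of $Q'$ dual to $\sigma$. For $j\notin\sigma$ we have $\langle d_jb_j,v_\sigma\rangle>-1$, so $y_j/s\to0$ uniformly. By Rouch\'e's theorem each sheet contains exactly one solution for large $s$, and it is nondegenerate.

The summands of $S$ are homogeneous of degree zero in $y$, and $\det(b_i)_{i\in\sigma}=\pm1$. Hence
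\[
\lim_{s\to\infty}S(s\zeta)=\sum_\sigma\Big(\prod_{i\in\sigma}d_i\Big)\frac{G(\zeta^\sigma)}{\prod_{i\in\sigma}d_i\zeta_i^\sigma}=\sum_\sigma\frac{G(\zeta^\sigma)}{\prod_{i\in\sigma}\zeta_i^\sigma}=\int_{\cX}G(D),
\]
by Atiyah-Bott localisation on $\cX$. A polynomial in $s$ with a finite limit is constant, so this number is $S(0)$.
\end{proof}

\subsection{Residues at infinity}
For admissible $g$, let $\phi_g$ be the gauge function of the polyhedron $\{(u,t):u\in P,\ t\le g(u)\}$. The origin is an interior point because $g(0)>0$. The function $\phi_g$ is convex and rational piecewise linear, and it is positive on $\{t\ge0\}\setminus\{0\}$. Since $g\ge0$, we have
\begin{equation}\label{Gauge}
\phi_g(u,t)=\phi_P(u)\ \text{ for }t\le0,\qquad Q_g=\{t\ge0,\ \phi_g\le1\}.
\end{equation}

\begin{lemma}\label{YLem}
There is a toric test configuration $(\cY,\cF)$ for $(X^\vee,F)$, dominating $X^\vee\times\PP^1$, such that $\phi_g$ is linear on every cone and $\cF=\sum_\rho\phi_g(\rho)D_\rho$. It can be chosen to dominate any given toric blowup of $X^\vee\times\PP^1$ centred in the fibre over $0$.
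\end{lemma}

\begin{proof}
Start from the fan of $X^\vee\times\PP^1$, or of the given blowup, with the central fibre corresponding to $t>0$. Subdivide each cone into the domains of linearity of $\phi_g$. This subdivision is projective because $\phi_g$ is convex, and by \eqref{Gauge} it does not change the cones in $\{t\le0\}$. Now take a projective toric resolution which keeps all smooth cones (\cite{CLS}, Theorem 11.1.9). The divisor $\cF$ is semiample by convexity. Its coefficients are positive, except along $\cY_\infty$, where the coefficient is zero.
\end{proof}

Now take $g$ from \eqref{Qdef}. The polytopes obtained from $Q$ by decreasing $\lambda_\infty>0$ all have the same normal fan. So $\cL'=\sum_{i\ne\infty}\lambda_iD_i$ is nef, with polytope $Q_g$.

\begin{lemma}\label{FixedLem}
For each $p\in Z$ there is a unique index $i=i(p)\ne\infty$ such that $w_j^{d_j}/w_i^{d_i}$ is regular and vanishes at $p$ for all $j\ne i$. Near $p$ the connection $\nabla$ is logarithmic along the toric boundary, with residue $-\phi_g(\rho)$ along $D_\rho$. Moreover,
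\[
(\beta/\theta)(p)=\frac{\beta_{i(p)}}{\lambda_{i(p)}},\qquad\sum_{p:\,i(p)=i}\frac1{a(p)}=\lambda_i\,(\cL')^n\cdot D_i\quad(i\neq\infty).
\]
\end{lemma}

\begin{proof}
On $\{t\ge0\}$ we have $\phi_g=\max_j(-\langle b_j,\cdot\rangle/\lambda_j)$, and away from the origin the index $\infty$ does not attain the maximum. On the maximal cone $\sigma_p$ of $p$, the function $\phi_g$ agrees with exactly one of these linear forms. Call its index $i$.

For $j\ne i$, the ratio $w_j^{d_j}/w_i^{d_i}$ is a monomial with exponent $\ell(b_j/\lambda_j-b_i/\lambda_i)$. This exponent is nonzero and is nonnegative on $\sigma_p$, so the monomial is regular and vanishes at $p$. This gives the value of $\beta/\theta$. It also shows that $\hW_k$ is $w_i^{d_i}$ times a unit near $p$. So the residue of $\nabla$ along $D_\rho$ is $\langle b_i,\rho\rangle/\lambda_i=-\phi_g(\rho)$.

The simplex $\sigma_p\cap Q_g$ has vertices $0$ and $\rho/\phi_g(\rho)$, where $\rho$ runs over a lattice basis. Its volume is therefore $1/((n+1)!\,a(p))$. Let $Q_{g,i}$ be the face of $Q_g$ on which $\langle b_i,\cdot\rangle=-\lambda_i$. The simplices with $i(p)=i$ fill the pyramid over $Q_{g,i}$ with apex $0$, up to measure zero. This pyramid has volume $\frac{\lambda_i}{n+1}\int_{Q_{g,i}}d\sigma$, and $n!\int_{Q_{g,i}}d\sigma=(\cL')^n\cdot D_i$.
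\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} $(i)$]
Take $\cY$ from Lemma \ref{YLem}. The divisor $\sum d_i^{-1}D_i\equiv\ell^{-1}\cL$ is ample. Proposition \ref{ResProp}, with $G=(\sum\lambda_iy_i)^n\sum\beta_iy_i$, gives the first equality in \eqref{MainResidue}. By Lemma \ref{FixedLem},
\begin{align*}
\sum_{p\in Z}\frac{(\beta/\theta)(p)}{a(p)}&=\sum_{i\ne\infty}\Big(\frac{nc}{n+1}\lambda_i+\mu_i-1\Big)(\cL')^n\cdot D_i\\
&=(\cL')^n\cdot\Big(\frac{nc}{n+1}\cL'+K_{\cX/\PP^1}\Big),
\end{align*}
where we used $\mu_\infty=1$. Since $\cL-\cL'$ is a multiple of the fibre, this equals $\DF(\cX,\cL)$.
\end{proof}

\section{Application to LG models}
\subsection{Completion of the proofs of Theorems \ref{MainThm} and \ref{BaseThm}}\label{MainProofSec}

\begin{lemma}\label{BlowupLem}
Let $\cY$ be a smooth test configuration with a K\"ahler class $A$, and let $\pi\colon\cX^\vee\to\cY$ be the blowup of a finite set $Z\subset\cY_0$. Given $a(p)>0$ and $\kappa(p)\in\R$, set
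\[
\eta_k=k\pi^*A-\sum a(p)^{-1/n}E_p,\qquad\xi=-K_{\cX^\vee/\PP^1}+\sum\kappa(p)E_p .
\]
Then $\eta_k$ is K\"ahler for $k\gg1$, and $\DF(\cX^\vee,\eta_k,\xi)=\sum\kappa(p)/a(p)$.
\end{lemma}

\begin{proof}
The first claim is standard for blowups of points. The divisor $\sum\kappa(p)E_p$ does not meet the general fibre, so \eqref{TwistedDF} equals $\sum\kappa(p)\,\eta_k^n\cdot E_p$. On $E_p\cong\PP^n$ the class $\eta_k$ is $a(p)^{-1/n}$ times the hyperplane class. Hence $\eta_k^n\cdot E_p=1/a(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} $(ii)$]
K\"ahler extensions $A$ exist, because $\cY\to X^\vee\times\PP^1$ is projective, birational and an isomorphism away from the central fibre. Lemma \ref{BlowupLem} with $\kappa=\beta/\theta$, together with part $(i)$, gives \eqref{MainIdentity}.

For the last claim, $K_{\cX^\vee/\PP^1}+\xi$ has a natural equivariant lift, the class of the invariant divisor $\sum\kappa(p)E_p$. At a fixed point $q\in E_p$ it restricts to $\kappa(p)$ times the weight normal to $E_p$. So the fixed points over $p$ contribute
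\[
\kappa(p)\sum_{q\in E_p}\frac{(\eta_k|_q)^n}{e(T_qE_p)}=\kappa(p)\int_{E_p}\eta_k^n=\frac{\kappa(p)}{a(p)},
\]
by localisation on $E_p$, for any equivariant lift of $\eta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm} $(iii)$]
We use the normal cone computation of Lejmi and Sz\'ekelyhidi \cite{LS}. Let $\omega_0$ be nef and big but not K\"ahler. Then $n\ge2$, and $\omega_0\cdot C=0$ for some toric curve $C$. Fix a K\"ahler class $\chi$ and put $\omega=\omega_0+\delta\chi$. The ratio $\omega^{n-1}\cdot\chi/\omega^n$ stays bounded as $\delta\to0$, while $\omega\cdot C=\delta\,\chi\cdot C$. So we can fix $\delta>0$ with
\begin{equation}\label{Slope}
n\,\frac{\omega^{n-1}\cdot\chi}{\omega^n}\,\omega\cdot C<\chi\cdot C.
\end{equation}

Blow up $C\times\{0\}$ in $X^\vee\times\PP^1$, with exceptional divisor $E$. For any class $\gamma$ pulled back from $X^\vee$,
\[
(\omega-\eps E)^n\cdot\gamma=-\eps^n\gamma\cdot C,\qquad(\omega-\eps E)^{n+1}=-(n+1)\eps^n\omega\cdot C+O(\eps^{n+1}).
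\]
Let $A_0$ be the sum of $\omega-\eps E$ and the fibre class. It is K\"ahler for small $\eps>0$, and
\[
J(A_0,\gamma)=\eps^n\Big(n\,\frac{\omega^{n-1}\cdot\gamma}{\omega^n}\,\omega\cdot C-\gamma\cdot C\Big)+O(\eps^{n+1}).
\]
By \eqref{Slope} and $n\ge2$, we can fix $\eps$ with $J(A_0,\chi)<0<J(A_0,\omega)$.

Choose $\cY$ dominating this blowup, and a K\"ahler extension $A$ of $\omega$ close to the pullback of $A_0$. Since $\eta_k/k\to\pi^*A$, we have $J(\eta_k,\chi)<0<J(\eta_k,\omega)$ for $k\gg1$. Thus the linear form $J(\eta_k,\cdot)$ takes both signs on the convex cone of pullbacks of K\"ahler classes of $X^\vee$. These pullbacks are nef, so it also takes both signs on the K\"ahler cone of $\cX^\vee$. It therefore maps each of the two cones onto $\R$. In particular each cone contains a class $\xi'$ with $J(\eta_k,\xi')=J(\eta_k,\xi)$, and we conclude by \eqref{TwistedDF}.
\end{proof}

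\begin{proof}[Proof of Theorem \ref{BaseThm}]
Write $H=-K_{\cX}=\sum D_i$, which is ample. Proposition \ref{ResProp} with all $d_i=1$ gives
\[
\res_{\cW_k}(\theta_1^n\beta_{(1)})=\sum\beta_i\,\cL^n\cdot D_i=\DF(\cX,\cL).
\]
Now apply the proof of Lemma \ref{FixedLem} to the whole polytope of $H$. At each fixed point $p$ one monomial $w_i$ dominates, so $\theta_1^n\beta_{(1)}/\cW_k^{n+1}$ takes the value $\lambda_i^n\beta_i$ there. The sum of $1/a_1(p)$ over the points where $w_i$ dominates is $H^n\cdot D_i$. This proves the formula for $\cB$.

If the $\lambda_i$ are equal, then clearly all $\delta_i$ vanish. Conversely, suppose that all $\delta_i$ vanish. The numbers $\pi_i=H^n\cdot D_i/H^{n+1}$ are positive and sum to $1$. The Jensen and Khovanskii-Teissier inequalities give
\[
\frac{\cL^{n+1}}{H^{n+1}}=\sum\pi_i\lambda_i^{n+1}\ge\Big(\sum\pi_i\lambda_i\Big)^{n+1}=\Big(\frac{\cL\cdot H^n}{H^{n+1}}\Big)^{n+1}\ge\frac{\cL^{n+1}}{H^{n+1}}.
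\]
Equality in Jensen's inequality forces the $\lambda_i$ to be equal.
\end{proof}

\subsection{The residue invariant and weight polynomials}
Let $(\cY,\cF)$ be a test configuration for an arbitrary LG pair $(Y,F)$. Then $\cY$ is an snc compactification of $U\times\C^*$, whose skeleton is $M_\R\times\R$. For a valuation $v=(u,t)$, where $t=v(z)$, set $\phi(u,t)=v(\cF)$.

For divisible $r$, the sheaf $\olo(r\cF)$ is generated by finitely many $\C^*$-eigensections. These are rational functions $f_jz^{-n_j}$ with $f_j\in\olo(U)$. We have $n_j\ge0$, because $\cY_\infty$ is not a component of $\cF$. Therefore
\begin{equation}\label{PhiMax}
r\,\phi(u,t)=\max_j\big(n_jt-u(f_j)\big).
\end{equation}
In particular $\phi$ is nondecreasing in $t$. For $t\le0$ the centre of $v$ meets $Y\times(\PP^1\setminus\{0\})$, so $\phi(u,t)=u(F)$. Finally, $\phi>0$ on $\{t\ge0\}\setminus\{0\}$, by the condition on the support of $\cF$.

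\begin{lemma}\label{CountLem}
Let $h(m)$ be the number of $u\in M$ with $u(F)\le m$. Let $\wt(m)$ be the number of $(u,t)\in M\times\Z_{\ge1}$ with $\phi(u,t)\le m$. For sufficiently divisible $m$,
\begin{align*}
h(m)&=\frac{e_0(F)}{n!}m^n+\frac{e_1(F)}{2(n-1)!}m^{n-1}+O(m^{n-2}),\\
\wt(m)&=\frac{e_0(\cF)}{(n+1)!}m^{n+1}+\frac{e_1(\cF)-e_0(F)}{2\,n!}m^n+O(m^{n-1}).
\end{align*}
Consequently, the expression \eqref{DFweights} for these two functions equals $\DFr(\cY,\cF)$.
\end{lemma}

\begin{proof}
By Section \ref{SkeletonSec}, the half space $\{t\ge0\}$ is the union of the orthants attached to the essential points $p$ of $\cY$. Let $\alpha_0,\dots,\alpha_n$ be the coefficients of $\cF$ at $p$. The region $\phi\le1$ meets the orthant of $p$ in the simplex
\[
\Delta_p=\Big\{s\in\R^{n+1}_{\ge0}:\sum\alpha_js_j\le1\Big\},
\]
whose volume is $1/((n+1)!\,a(p))$. The linear form $\sum\alpha_js_j/\iota(p)$ is primitive and integral. So the outer facet of $\Delta_p$ lies at lattice distance $1/\iota(p)$ from the origin, and it has lattice volume $\iota(p)/(n!\,a(p))$.

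By Ehrhart's theorem, the number of lattice points of $m\Delta_p$ is
\[
\vol(\Delta_p)\,m^{n+1}+\frac{m^n}2\int_{\partial\Delta_p}d\sigma+O(m^{n-1}).
\]
We sum over $p$ and correct for points counted more than once. Faces of codimension at least two affect only the error term. A facet through the origin which is not contained in $\{t=0\}$ belongs to two simplices, and the correction cancels its two half contributions. A facet in $\{t=0\}$ belongs to one simplex. These last facets are the simplices attached to $(Y,F)$, of total volume $e_0(F)/n!$. Hence
\[
\wt(m)+h(m)=\frac{e_0(\cF)}{(n+1)!}m^{n+1}+\frac{e_1(\cF)+e_0(F)}{2\,n!}m^n+O(m^{n-1}).
\]
The same count on the complex of $(Y,F)$, which has no boundary, gives $h(m)$. Subtracting gives $\wt(m)$. Substitution in \eqref{DFweights} gives the last claim.
\end{proof}

\subsection{Completion of the proofs of Theorems \ref{StabThm} and \ref{NonToricThm}}\label{StabProofSec}
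We need the fact, also used in \cite{St}, that toric test configurations suffice to test $K$-semistability. We include a proof. It uses initial filtrations, as in \cite{CS,WN}.

\begin{lemma}\label{ToricSuffice}
If $\DF(\cX_g,\cL_g)\ge0$ for all admissible $g$, then $(X,L)$ is $K$-semistable.
\end{lemma}

\begin{proof}
By scaling and adding constants, $\mathsf D\ge0$ on all concave rational piecewise affine functions. A bounded upper semicontinuous concave function on $P$ is a decreasing limit of these, so $\mathsf D\ge0$ on such functions too.

Fix any relatively ample test configuration, with filtration $\Fil$. After replacing $L$ by a multiple, we may assume that $P$ is a lattice polytope with a unimodular triangulation (\cite{KKMS}, Chapter III). Order monomials lexicographically in coordinates at a torus fixed point. For $u\in mP\cap M$, let $\gamma(u,m)$ be the largest $t$ such that some element of $\Fil^tH^0(X,mL)$ has initial exponent $u$. Then $\gamma$ is superadditive, $\gamma(u,m)=O(m)$, and $\wt(m)=\sum_u\gamma(u,m)$. Let $g$ be the least upper semicontinuous concave function with $g(u/m)\ge\gamma(u,m)/m$ for all $u,m$. It is bounded, and on the interior of $P$ it is the concave transform of the filtration. So $q_0=\int_Pg\,du$ by \cite{WN}, Theorem 1.1.

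Write each simplex of the triangulation as $\{1\ge s_1\ge\dots\ge s_n\ge0\}$, and subdivide it by the hyperplanes $ms_i\in\Z$ and $m(s_i-s_j)\in\Z$. The pieces are simplices of volume $1/(n!\,m^n)$. An interior point of the original simplex lying in $m^{-1}M$ is a vertex of $(n+1)!$ pieces. Such a point in the relative interior of a facet is a vertex of half as many. By concavity, the mean of $g$ on a piece is at least the mean of its values at the vertices. Summing over all pieces,
\[
\frac{\wt(m)}m\le\sum_{u\in P\cap m^{-1}M}g(u)\le m^n\int_Pg\,du+\frac12\sum_{u\in\partial P\cap m^{-1}M}g(u)+O(m^{n-2}).
\]
The function $g$ is bounded, and continuous on the relative interior of each facet of $P$. So the last sum is $m^{n-1}\int_{\partial P}g\,d\sigma+o(m^{n-1})$, and $q_1\le\frac12\int_{\partial P}g\,d\sigma$. Since $h_1/h_0=nc/2$, formula \eqref{DFweights} gives $\DF\ge n!\,\mathsf D(g)\ge0$.
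\end{proof}

\begin{proof}[Proof of Theorem \ref{StabThm}]
Here $U=\mathrm{T}$, so the $f_j$ in \eqref{PhiMax} are Laurent polynomials. Hence $\phi$ is convex and rational piecewise linear, whether or not $\cY$ is toric. It is also nondecreasing in $t$, equal to $\phi_P(u)$ for $t\le0$, and positive on $\{t\ge0\}\setminus\{0\}$. So $\{t\ge0,\ \phi\le1\}$ is a full-dimensional rational polytope, which contains $P\times\{0\}$ and projects onto $P$. It is therefore $Q_g$ for a unique admissible $g$, and $\phi=\phi_g$.

By Section \ref{ToricSec}, the functions $h$ and $\wt$ of Lemma \ref{CountLem} are the dimension and weight functions of $(\cX_g,\cL_g)$. This proves that the two invariants agree.

Every admissible $g$ comes from a toric $(\cY,\cF)$, by Lemma \ref{YLem}. Two toric test configurations with the same $\phi$ have the same pullback to a common toric blowup. This gives the bijection. The equivalence of the two semistability conditions now follows from Lemma \ref{ToricSuffice}.
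\end{proof}

\begin{proof}[Proof of Corollary \ref{cscKCor}]
Linear functions have mean zero on $P$. Also $\inf_l\max_P(g+l)=g(0)$, since $g$ has a supporting hyperplane at $0$. So the infimum in \eqref{Uniform} is $g(0)-\frac1{\vol P}\int_Pg\,du$. On the other hand,
\[
\nu(\cF)=\phi(0,1)=\frac1{g(0)},\qquad e_0(F)=n!\vol P,\qquad e_0(\cF)=(n+1)!\int_Pg\,du .
\]
Thus this infimum is the bracket in the statement. Both sides of \eqref{Uniform} are positively homogeneous in $g$, and $\DF(\cX_g,\cL_g)\ge n!\,\mathsf D(g)$ with equality for a multiple of $g$. By Theorem \ref{StabThm}, the stated condition is therefore equivalent to \eqref{Uniform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NonToricThm}]
For $t\in\Z$ put
\[
\Fil^tR_m=\operatorname{span}\{\vartheta_u:\phi(u,t)\le m\}.
\]
This is a decreasing filtration, equal to $R_m$ for $t\le0$ and to zero for $t\gg m$. If $\vartheta_u$ occurs in $\vartheta_{u_1}\cdots\vartheta_{u_s}$, then \eqref{PhiMax} and Theorem \ref{KYThm} $(a)$ give
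\begin{equation}\label{Subadd}
\phi(u,t_1+\dots+t_s)\le\sum_j\phi(u_j,t_j).
\end{equation}
So $\bigoplus R_m$ is a graded ring and the filtration is multiplicative. Its Rees algebra has a basis $\vartheta_{u,t,m}$, indexed by the integral triples with $\phi(u,t)\le m$.

We show that the Rees algebra is finitely generated. Take $Y'$ and $H$ as in Theorem \ref{KYThm} $(b)$. On a cone $\sigma$ of the complex of $Y'$, each $u(f_j)$ is a minimum of finitely many integral linear functions. By \eqref{PhiMax}, the triples with $u\in\sigma$ are then the lattice points of a rational polyhedral convex cone. By Gordan's lemma they form a finitely generated monoid. Choose generators for each of the finitely many cones, and let $R'$ be the subalgebra generated by the corresponding basis elements.

Write any triple $(u,t,m)$ as a sum of generators attached to one cone. By Theorem \ref{KYThm} $(b)$ and \eqref{Subadd}, the product of their basis elements is $\vartheta_{u,t,m}$ plus a combination of basis elements $\vartheta_{u',t,m}$ with $u'(H)<u(H)$. Induction on the nonnegative integer $u(H)$ shows that $\vartheta_{u,t,m}\in R'$. The same argument with $t=0$ shows that $\bigoplus R_m$ is finitely generated.

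The filtration therefore defines a relatively ample test configuration $(\cX_{\cF},\cL_{\cF})$. In the notation of Lemma \ref{CountLem}, we have $\dim R_m=h(m)$, and the total weight in degree $m$ is $\sum_{t\ge1}\dim\Fil^tR_m=\wt(m)$. That lemma gives $\DF(\cX_{\cF},\cL_{\cF})=\DFr(\cY,\cF)$.

Finally, apply Lemma \ref{BlowupLem} to the essential points of $\cY$, with
\[
\kappa(p)=\frac n{n+1}\,\frac{e_1(F)}{e_0(F)}-\iota(p)+\frac{e_0(F)}{e_0(\cF)}.
\]
The resulting twisted invariant is $\sum\kappa(p)/a(p)=\DFr(\cY,\cF)$.
\end{proof}

\end{document}
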